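\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\est}{e_{\mathrm{st}}}
\newcommand{\Sg}{\mathsf S}

\begin{document}
\title{Minimal Models and the $\GL(3,\C)$ McKay Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities of the minimal models of $\C^3/G$ for all finite subgroups $G$ of $\GL(3,\C)$. Besides the terminal cyclic quotients exactly five types of point occur, namely the index $j$ quotients of $x_1x_2=x_3^j+x_4^k$ with $j,k\ge2$ and $\frac1j+\frac1k+\frac1{k+1}>1$. This extends to $\GL(3,\C)$ the theorem that for subgroups of $\SL(3,\C)$ the minimal models are smooth. It follows that the numerical McKay correspondence, which holds for $\GL(2,\C)$ and for every $\SL(n,\C)$, fails for $\GL(3,\C)$: there is a group of order $18$ whose minimal model has stringy Euler number $11/2$.
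\end{abstract}
\maketitle

\section{Introduction}

Let $G\le\GL(n,\C)$ be finite and let $Y\to\C^n/G$ be a minimal model. The McKay correspondence asks for a description of $Y$ in terms of the representations of $G$. For $n=2$ it has a complete answer. Wunram \cite{Wun} matched the exceptional curves with the non-trivial special representations, so that the Euler number of $Y$ counts the special representations. Wemyss \cite{Wem} showed that these representations recover the whole dual graph, through an algebra of finite global dimension which is derived equivalent to $Y$. For $G\le\SL(n,\C)$ the variety $Y$ may be singular, but its stringy Euler number $\est(Y)$ is the number of irreducible representations \cite{Bat,DL}.

The first case not covered is $\GL(3,\C)$, and here the obstacle is that one needs to know what $Y$ looks like. It is smooth for $G\le\SL(3,\C)$, by the case-by-case work of Markushevich, Ito and Roan \cite{Mar,Ito,Roan} or by Bridgeland--King--Reid \cite{BKR}. For abelian $G$ it is a toric orbifold \cite[Theorem 9.2]{Kaw2}. For general $G\le\GL(3,\C)$, Kawamata \cite{Kaw1} constructed a \emph{maximal} terminal model with quotient singularities and proved a derived McKay correspondence for it, leaving the passage to the minimal model as an expectation. Jung \cite{Jung} conjectured a moduli description of $Y$ when it is smooth. A priori the minimal model program could lead from Kawamata's model to any terminal singularity in Mori's classification.

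We show that $Y$ is not always an orbifold, and that the exceptions form a short list. For $j,k\ge2$ we say that a point has \emph{type $\Sg_{j,k}$} if it is analytically isomorphic to the origin in
\[
\{x_1x_2=x_3^j+x_4^k\}\big/\tfrac1j(\alpha,-\alpha,1,0)
\]
for some $\alpha$ prime to $j$. These points are terminal, and are not quotient singularities.

\begin{theorem}[=\ref{monomial}, \ref{reducible}, \ref{primitive} and \ref{exist}]\label{main}
Let $G$ be any finite subgroup of $\GL(3,\C)$ and let $Y$ be a minimal model of $\C^3/G$. Then every singular point of $Y$ is either a cyclic quotient singularity or has type $\Sg_{j,k}$ with
\[
(j,k)\in\{(2,2),\ (3,2),\ (4,2),\ (5,2),\ (2,3)\}.
\]
All five types occur, for every $\alpha$. If $G$ is small and acts irreducibly, then among the five only $\Sg_{2,2}$ can occur.
\end{theorem}

The five pairs are those for which $(j,k,k+1)$ is a Platonic triple, and they arise from the polyhedral subgroups of $\GL(2,\C)$. The theorem says in particular that $Y$ is smooth wherever $K_Y$ is Cartier. We use the $\SL(3,\C)$ theorem in the proof and do not reprove it.

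The exceptional points have the following effect on the McKay correspondence.

\begin{corollary}[=\ref{euler}]\label{introeuler}
For every finite $G\le\GL(3,\C)$ the number $70\,\est(Y)$ is an integer, but $\est(Y)$ need not be. There is a group of order $18$ with $\est(Y)=11/2$, and a group of order $96$ for which the denominator of $\est(Y)$ is divisible by $5$.
\end{corollary}

Thus no definition of special representation makes the count work in dimension three, nor, on adding trivial summands, in any higher dimension. By the second example $\est(Y)$ need not even lie in $\Z[1/|G|]$. The direct analogue of Wemyss's derived equivalence fails too. At a point of type $\Sg_{j,k}$ both $Y$ and its canonical covering stack are singular, so they carry sheaves with self-extensions in infinitely many degrees. Their bounded derived categories therefore do not embed into that of any algebra of finite global dimension. We do not construct a substitute correspondence here. Theorem~\ref{main} shows that one only has to be supplied at five types of point beyond the orbifold case.

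In \S\ref{prelim} we collect the tools from birational geometry. We then divide the subgroups of $\GL(3,\C)$ in the classical way, and treat the monomial groups in \S\ref{sec:mon}, the reducible groups in \S\ref{sec:red} and the primitive groups in \S\ref{sec:prim}. In \S\ref{sec:ex} we realise the five types and compute Euler numbers.

\section{Preliminaries}\label{prelim}

Throughout $V=\C^3$ and $X=V/G$. Dividing first by the subgroup generated by reflections, we may and do assume that $G$ is \emph{small}, i.e.\ contains no reflections. A \emph{model} is a normal variety with a projective birational morphism to $X$. It is \emph{minimal} if it is $\Q$-factorial and terminal with nef canonical divisor. We use the following standard facts.
\begin{enumerate}
\item Minimal models $Y$ exist, and $K_Y$ is semiample, so there is a crepant morphism from $Y$ to the canonical model \cite{KM}. Any two minimal models are connected by flops and have the same analytic singularities \cite{Kol}. Hence it suffices to study one of them.
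\item If $g$ has eigenvalues $e^{2\pi ia_1},e^{2\pi ia_2},e^{2\pi ia_3}$ with $0\le a_i<1$, we call the $a_i$ its \emph{exponents} and their sum its \emph{age}. For $\Gamma$ small, $\C^3/\Gamma$ is canonical (terminal) if and only if every $g\ne1$ has age $\ge1$ (age $>1$) \cite{Reid}.
\item A terminal threefold point of index $j$ is the quotient of its index one cover, an isolated hypersurface singularity, by $\mu_j$ acting freely off the origin. If the cover is singular then, up to order and choice of generator, the weights of the four coordinates and of the equation are $\frac1j(\alpha,-\alpha,1,0;0)$ with $\alpha$ prime to $j$, or $\frac14(1,1,3,2;2)$ \cite{Mori,Reid}.
\end{enumerate}

By a \emph{form} $\eta$ we mean a formal $m$th root of a rational $m$-canonical form on $X$. For a prime divisor $E$ on some model put
\[
\varphi_\eta(E)=1+\operatorname{ord}_E\eta\in\Q .
\]
If $\eta$ generates $K_Z$ near the centre of $E$ on a model $Z$, this is the log discrepancy of $E$ over $Z$. Call $\eta$ \emph{regular} if $\varphi_\eta(E)\ge1$ for all $E$. It is enough to check this for the divisors on one model with canonical singularities. Conversely, if $K_Z$ is generated at each point by a regular form, then $Z$ is canonical and $K_Z$ is nef. We write $dV$ for the standard volume form, which has degree $3$.

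The scalars $\C^*$ act on all the models that we construct, and every orbit has a fixed point in its closure. So open conditions, such as having canonical or quotient singularities, need only be checked at fixed points.

The next lemma iterates a device used in \cite{IU,Kaw1}, which is to resolve the $\SL$ part of a group and then divide by the cyclic quotient.

\begin{lemma}\label{term}
Let $Z$ be a model with canonical singularities and $K_Z$ nef. Suppose that each point of $Z$ is a quotient singularity or has type $\Sg_{2,2}$. Then there is a minimal model whose singularities are these points of type $\Sg_{2,2}$ together with cyclic quotient singularities.
\end{lemma}
\begin{proof}
Near a quotient point, $Z$ is \'etale locally $\C^3/\Gamma$ with $\Gamma$ small. Put $\Gamma_0=\Gamma\cap\SL(3,\C)$. By \cite{BKR}, $\Gamma_0$-$\mathrm{Hilb}(\C^3)$ is a crepant resolution of $\C^3/\Gamma_0$, and $\Gamma/\Gamma_0$ acts on it. The construction involves no choices and commutes with \'etale localisation. So the quotients by $\Gamma/\Gamma_0$ glue to a morphism $Z'\to Z$, which is an isomorphism near the points $\Sg_{2,2}$. It is projective, since powers of the determinants of the tautological bundles glue to a relatively ample line bundle.

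If a non-trivial element of $\Gamma/\Gamma_0$ fixed a divisor, this divisor would be exceptional and its image would have log discrepancy less than $1$ over $Z$. As $Z$ is canonical this does not happen. Hence $Z'\to Z$ is crepant, and $Z'$ satisfies the same hypotheses as $Z$. If some $\Gamma_0\neq1$ then $Z'\to Z$ extracts a divisor. There are finitely many crepant divisors, so after finitely many repetitions every $\Gamma_0$ is trivial. Then each $\Gamma$ is cyclic and has no element of age $1$, so the model is terminal. It is $\Q$-factorial: this is clear at quotient points, and $\Sg_{2,2}$ is the quotient of a node by an involution exchanging its two rulings.
\end{proof}

\section{Monomial Groups}\label{sec:mon}

Suppose that $G$ consists of monomial matrices. Let $A$ be its diagonal subgroup and put $H=G/A\le S_3$. This includes the abelian groups.

\begin{theorem}\label{monomial}
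If $G$ is monomial, then every singular point of $Y$ is a cyclic quotient or has type $\Sg_{2,2}$. The second possibility requires $H$ to contain a transposition.
\end{theorem}
\begin{proof}
The variety $V/A$ is toric, given by the positive octant in a lattice containing $\Z^3$. Take the convex hull of the non-zero lattice points in the octant. The cones over its compact faces define a toric variety over $V/A$ with ample canonical divisor. Subdivide these faces using the strictly convex $H$-invariant height function $\sum a_i^2$. The only lattice points of each cell are then its vertices, so each cell is a triangle or a unit parallelogram.

The cone over a triangle gives a terminal cyclic quotient. A parallelogram lies at lattice distance $1$ from the origin, and so gives a node. Indeed, if the distance were $n\ge2$, then the slice of the cone at level $n-1$ would be a square of side $(n-1)/n$ with corners in $\frac1n\Z^2$, and this contains a lattice point.

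Now perturb the heights by a general $H$-invariant function, and let $Z'$ be the resulting toric variety. It is terminal and projective over $V/A$, the divisor $K_{Z'}$ is nef, and $H$ acts on it. A parallelogram with vertices $v_1,\dots,v_4$ in cyclic order survives the perturbation only if $\{v_1,v_3\}$ and $\{v_2,v_4\}$ give the same pair of $H$-orbits. We claim that its stabiliser is then generated by a transposition which exchanges the diagonals. Note that no parallelogram has a symmetry of order $3$.

If $|H|=3$, we may assume that $v_2=\rho v_1$ and $v_4=\rho^{\pm1}v_3$ for a generator $\rho$. With the plus sign the centre of the cell is fixed by $\rho$, so the cell is $\rho$-stable. With the minus sign $v_1-v_4$ is fixed by $\rho$, so a compact face contains the direction $(1,1,1)$. Both are impossible. Otherwise $H$ is a real reflection group, and distinct points of a closed chamber lie in distinct orbits. So no three of the $v_i$ lie in a closed chamber. Hence the interior of the cell meets the mirror of a transposition $\iota$, and the cell is $\iota$-stable. Its interior meets no other mirror, as it is not $S_3$-stable. Therefore the mirror does not contain a diagonal, which proves the claim.

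At the corresponding node $x_1x_2=y_1y_2$, after scaling, $\iota$ exchanges $y_1$ and $y_2$ and multiplies $x_1$ and $x_2$ by a common sign. No non-trivial element of $H$ fixes a toric divisor pointwise, since it acts non-trivially on the lattice of any toric divisor that it preserves. None fixes any other divisor, since $G$ is small. So the sign is $-1$, and with $x_3=y_1-y_2$ and $x_4=y_1+y_2$ we see that the quotient has type $\Sg_{2,2}$.

Thus $Z=Z'/H$ has nef canonical divisor, and its remaining points are quotient singularities $\C^3/\Gamma$. By Lemma~\ref{term} it suffices to show that every $g\in\Gamma$ with non-trivial image in $H$ has age $\ge1$. Away from the torus-fixed points $Z'$ is smooth. There $g$ is either an involution which is not a reflection, or has order $3$ and has both primitive cube roots of unity as eigenvalues along the torus orbit. At a torus-fixed point $g$ is a monomial matrix. If it is a $3$-cycle, its exponents are $a,a+\frac13,a+\frac23$. If it is a transposition, they are $a,a+\frac12,b$. Then either $g$ is an involution as before, or $1<\operatorname{age}(g^2)\le4a+2b$ because $Z'$ is terminal. In all cases the age is at least $1$.
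\end{proof}

\begin{example}\label{eighteen}
Let $\omega=e^{2\pi i/3}$, and let $G$ be generated by $\diag(\omega,1,\omega)$ and $\iota\colon(x,y,z)\mapsto(y,x,-z)$. This is the reflection group $G(3,1,2)$ of order $18$, acting on the sum of its reflection representation and its determinant. Put
\[
a=\tfrac13(1,0,1),\quad b=\tfrac13(0,1,1),\quad c=\tfrac13(2,1,0),\quad d=\tfrac13(1,2,0).
\]
The fan of $Z'$ consists of the cone over the parallelogram $acdb$ and the three smooth cones $\langle e_1,c,a\rangle$, $\langle e_2,d,b\rangle$ and $\langle a,b,e_3\rangle$. The node gives a point of type $\Sg_{2,2}$ on $Z$. The first two smooth charts are exchanged by $\iota$. The third has coordinates $x^3$, $y^3$, $z/xy$, on which $\iota$ acts with eigenvalues $1,-1,-1$. So $Y$ is obtained from $Z$ by blowing up a line of $A_1$ singularities, and it has exactly one singular point.
\end{example}

\section{Reducible Groups}\label{sec:red}

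Now let $G\le\GL(2,\C)\times\GL(1,\C)$ be non-abelian, with image $\bar G$ in $\PGL(2,\C)$. For $y\in B=\PP^1/\bar G$ let $p_y$ be the ramification index over $y$. Exactly three of the $p_y$ exceed $1$, and the sum of their reciprocals is greater than $1$.

The matrices $\diag(s,s,t)$ act on $X$ through a two-dimensional torus $T$, with $\C(X)^T=\C(B)$. We use the standard combinatorics of such actions \cite{KKMS,Tim}. Reading discrepancies from lattice points in this setting is the method of the anticanonical complex \cite{BHHN,ABHW}, which was used in \cite{BH} to classify the canonical threefold singularities with such an action.

By a \emph{valuation} we mean a $T$-invariant $\Z$-valued valuation of $\C(X)$, regarded as a function on the semi-invariants. It restricts to $\ell\cdot\operatorname{ord}_y$ on $\C(B)$, and we call $\ell\ge0$ its \emph{multiplicity}. The \emph{horizontal} valuations, those with $\ell=0$, form a lattice $N\cong\Z^2$. For each $y$, the valuations over $y$ together with $N$ are the lattice points of a three-dimensional half-space, the \emph{leaf} over $y$. The primitive vectors correspond to the invariant prime divisors on equivariant birational modifications, and for a semi-invariant form $\eta$ the function $\varphi_\eta$ is linear on each leaf.

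Since $G$ is small, $X$ has exactly one divisor $v_y$ over each $y$, and its multiplicity is $p_y$. The valuations centred on $X$ come from monomial valuations on $V$. So the horizontal ones form a cone $\sigma$, spanned by the weights $(1,1,0)$ and $(0,0,1)$, and those in the leaf over $y$ form the cone $\mathbb R_{\ge0}v_y+\sigma$. Counting the linear factors of a binary form shows that
\begin{equation}\label{edge}
\textstyle\sum_y v_y/p_y\ \text{ is horizontal and spans the edge $(1,1,0)$ of $\sigma$.}
\end{equation}

Take $Y$ to be $T$-equivariant, and let $P\in Y$ be a point which is not a quotient singularity. Being an isolated singularity it is fixed by $T$. Let $U$ be an invariant affine neighbourhood of $P$.

\begin{lemma}\label{shape}
We have $U\cong\{x_1x_2=x_3^a+x_4^b\}/\mu_j$ with $a,b\ge2$, where each $x_i$ defines a prime divisor on $U$. After possibly exchanging $x_3$ and $x_4$, one of the following holds.
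\begin{enumerate}
\item[(i)] The weights are $\frac1j(\alpha,-\alpha,1,0)$, and $a=jn$ with $\gcd(n,b)=1$.
\item[(ii)] The weights are $\frac14(1,1,3,2)$, and $a\equiv2\bmod4$ with $\gcd(a,b)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ has a non-constant invariant function, then it is a toroidal embedding without self-intersection \cite[Ch.~IV]{KKMS}. Being $\Q$-factorial, it then has quotient singularities. So $\C[U]^T=\C$, and $U$ is a cone with vertex $P$ and finite class group.

Its Cox ring has the following presentation \cite{HS,HW}. Choose points $y_0,\dots,y_s\in B$, with $s\ge1$ minimal, which include every point over which $U$ has anything other than a single divisor of multiplicity one. There is one variable for each horizontal divisor and one for each divisor over some $y_i$. Let $m_i$ be the product of the variables over $y_i$, raised to their multiplicities. The relations are $s-1$ trinomials, which say that the $m_i$ satisfy the same linear relations as the linear forms defining the $y_i$.

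If $s=1$ the Cox ring is a polynomial ring and $P$ is a quotient singularity. So $s\ge2$ and every $m_i$ has degree at least $2$. The spectrum $\tilde U$ of the Cox ring is then a complete intersection of embedding dimension $s+2$, finite over $U$ and \'etale in codimension one. It is therefore the index one cover, as the link of an isolated threefold hypersurface singularity is simply connected. Hence $s=2$, and $\tilde U$ is defined by three monomials in disjoint subsets of four variables. The singularity is isolated only if the equation has the stated form.

The $x_1$- and $x_2$-axes lie in $\tilde U$, so $x_1$ and $x_2$ have weights prime to $j$. Fact (3) of \S\ref{prelim} now gives the weights and the congruences, including that $b$ is odd in case (ii). The coprimality conditions hold because $x_1=0$ is irreducible in $U$.
\end{proof}

Let $L$ be the lattice generated by $\Z^4$ and the weight vector, and let $e_1,\dots,e_4$ be the standard basis. Evaluating a valuation on the $x_i$ gives a vector $\xi\in L$, and the divisor $x_i=0$ gives $e_i$. This identifies the three leaves containing the $e_i$ with the set of $\xi\in L$ for which the minimum of
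\[
\xi_1+\xi_2,\qquad a\xi_3,\qquad b\xi_4
\]
is attained at least twice. The multiplicity is the maximum minus the minimum.

Since $K_Y$ is semiample, there is a regular semi-invariant form $\eta$ which does not vanish at $P$. It vanishes nowhere on $U$, so up to a constant it is the Poincar\'e residue. Hence $\varphi=\varphi_\eta$ is given on these three leaves by
\begin{equation}\label{phi}
\varphi=\xi_1+\xi_2+\xi_3+\xi_4-\min(\xi_1+\xi_2,\,a\xi_3,\,b\xi_4),
\end{equation}
and on all other leaves by $\ell+\xi_3+\xi_4$. On $N$ we have $a\xi_3=b\xi_4$, so the coprimality in Lemma~\ref{shape} gives $(\xi_3,\xi_4)\in\Z\cdot(b/j,a/j)$. Therefore
\[
\varphi(N)\subseteq h\Z,\qquad\text{where } h:=(a+b)/j>1 .
\]
The following inequality is the source of the bound.

\begin{lemma}\label{ineq}
Let $e$ be a divisor of $U$ over $y$, of multiplicity $\ell$. Then $p_ye-\ell v_y\in\sigma\cap N$. Moreover either $e=v_y$, or
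\[
h\le\varphi(p_ye-\ell v_y)\le p_y-\ell .
\]
\end{lemma}
\begin{proof}
The first claim holds because $e\in\mathbb R_{\ge0}v_y+\sigma$. If $e\ne v_y$ then $p_ye-\ell v_y\ne0$, so $\varphi$ is positive on it by regularity, and hence at least $h$. The upper bound follows from $\varphi(e)=1$ and $\varphi(v_y)\ge1$.
\end{proof}

\begin{theorem}\label{reducible}
The point $P$ has one of the five types in Theorem~\ref{main}.
\end{theorem}
\begin{proof}
Let $p'$, $p''$ and $p$ be the ramification indices for the leaves containing $e_3$, $e_4$ and $\{e_1,e_2\}$ respectively. At most one of $e_1,e_2$ is a divisor of $X$, so Lemma~\ref{ineq} gives
\[
p'\ge a,\qquad p''\ge b,\qquad p\ge h+1>2 .
\]
These are therefore the three branch points, and $\frac1a+\frac1b+\frac1p>1$ with $p\ge3$. In particular $\min(a,b)=2$.

\medskip\noindent\textbf{Case (i).} Here $p\ge1+n+b/j$. Suppose that $b=2$, so that $n$ is odd. If $n\ge3$ then $p\ge5$, which forces $a=3$ and $j=1$. But then $p\ge6$, a contradiction. So $n=1$ and $2\le j\le5$. Suppose instead that $b\ge3$, so that $a=2$. If $j=1$ then $p\ge6$, again a contradiction. So $j=2$ and $n=1$, whence $p\ge4$ and $b=3$. These are the five types.

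\medskip\noindent\textbf{Case (ii).} We show that this does not occur. Here $b\geq3$, so $a=p'=2$, $b\in\{3,5\}$ and $p\le5$. Use $(\xi_1,\xi_2)$ as coordinates on $N_{\mathbb R}$. The cone $\sigma$ contains the positive quadrant, whose valuations are centred on $U$. Also $\xi_1+\xi_2>0$ on $\sigma\setminus0$, since $\varphi$ is positive there.

The valuation $(\frac34,-\frac14,\frac14,\frac12)$ has $\varphi=\frac34$, so it is not centred on $X$. It is the sum of the horizontal vector $(\frac34,-\frac14)$ and a positive multiple of $e_4$. Hence $(3,-1)\notin\sigma$, and by symmetry
\begin{equation}\label{narrow}
|\xi_1-\xi_2|<2(\xi_1+\xi_2)\quad\text{on }\sigma\setminus0 .
\end{equation}
Write the divisor of $X$ in the leaf of $e_1,e_2$ as $v=(\xi_1,\xi_2,-b\kappa/4,-\kappa/2)$ with $\kappa\in\Z$. Then $\varphi(pe_i-v)=\kappa h$ for $i=1,2$, so $\kappa\ge1$ and $\kappa h\le p-1$ by Lemma~\ref{ineq}. Put $S=\xi_1+\xi_2=p-b\kappa/2$ and $D=|\xi_1-\xi_2|$. Both $D$ and $2S$ are integers. Applying \eqref{narrow} to $pe_1-v$ and $pe_2-v$ gives
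\[
p+D<b\kappa,\qquad\text{equivalently}\qquad D+2S<p .
\]

If $p''>b$, then $b=p=3$. This gives $\kappa\ge2$, contradicting $\frac54\kappa\le2$. So $p''=b$, and by Lemma~\ref{ineq} the divisors of $U$ and of $X$ agree in every leaf except that of $v$. By \eqref{edge}, the first two coordinates of $v$ then span an edge of $\sigma$. This edge is not interior to the positive quadrant, so $S\le D<2S$. Together with $D+2S<5$ this forces $D=S=1$. Hence $\xi_1,\xi_2\in\Z$, so $v\in\Z^4$ and $4\mid\kappa$. But then $12\le b\kappa=2p-2\le8$.
\end{proof}

\section{Primitive Groups}\label{sec:prim}

If $G$ is neither reducible nor monomial, then its image $\bar G\le\PGL(3,\C)$ is one of the simple groups $A_5$, $A_6$, $\mathrm{PSL}(2,7)$, or one of the Hessian groups of order $36$, $72$, $216$. The facts that we quote about these groups and their invariants are classical; see \cite{Bli,Mas,YY}.

\begin{theorem}\label{primitive}
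If $G$ is primitive then $Y$ has only cyclic quotient singularities, except for one family of groups with $|\bar G|=216$, for which there is in addition one point of type $\Sg_{2,2}$.
\end{theorem}

Let $\mu_r$ be the group of scalars in $G$. If $\bar G$ is simple then $G=[G,G]\cdot\mu_r$. If $\bar G$ is $A_6$ or Hessian then $3\mid r$. If $\bar G$ is simple or of order $216$ then $[G,G]$ contains $\diag(1,-1,-1)$, so $r$ is odd because $G$ is small. When $r=1$ we have $G\le\SL(3,\C)$. Hence we may assume that $r\ge3$.

Let $W$ be the quotient by $\bar G$ of the total space of $\mathcal O_{\PP^2}(-r)$. It is a model with one exceptional divisor $E_0$. A homogeneous form of degree $D$ has $\varphi(E_0)=D/r$. In particular $E_0$ has log discrepancy $3/r\le1$, and $K_W$ is nef. No non-trivial element of $\bar G$ fixes a divisor in the total space.

We compute ages at points of the zero section, listing the fibre exponent last.
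\begin{itemize}
\item An involution is not a reflection, so it has age at least $1$.
\item An element with eigenvalues proportional to $(1,\omega,\omega^2)$ has exponents $(\frac13,\frac23,*)$.
\item An element of order $4$ has eigenvalues proportional to $(1,i,-i)$. Its first two exponents sum to at least $1$, unless they are $(\frac14,\frac12)$. In that case the fibre exponent is at least $\frac14$, because the square is not a reflection.
\end{itemize}
If $|\bar G|=36$ or $72$ there are no other elements. Then $W$ is canonical and Lemma~\ref{term} applies.

\subsection*{The simple groups}
The invariants of $[G,G]$ are generated by polynomials $f_1,f_2,f_3$ of degrees $d_1,d_2,d_3$ and their Jacobian $\delta$. There is one relation $\delta^2=\Delta(f_1,f_2,f_3)$, in which $f_3^3$ occurs. The degrees are given in the table below. The remaining elements of $\bar G$ have order $n=5$ or $7$, and we lift them to elements of order $n$ in $[G,G]$. At an eigenvector with eigenvalue $1$ the age is $1$. At any other eigenvector $f_1=f_2=0$, since $n\nmid d_1d_2$.

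The curves $f_1=0$ and $f_2=0$ meet transversally in a single orbit of $d_1d_2=|\bar G|/n$ points. So along the corresponding fibre $W$ is toroidal of type $\frac1n(d_1,d_2,-r)$, with boundary $\{f_1f_2=0\}\cup E_0$. Let $Z\to W$ be given by a toric minimal model of this singularity. Then $Z$ has canonical quotient singularities, and $K_Z$ is nef over $W$.

Consider the forms $\eta_i=f_i^{(r-3)/d_i}dV$ for $i=1,2$. They have degree $r$, and their divisors have no common curve in $E_0$. So if both are regular then $K_Z$ is nef, and Lemma~\ref{term} applies. An exceptional divisor of $Z\to W$ corresponds to an element with exponents $\frac1n(a_1,a_2,b)$, and $\eta_i$ is regular along it if and only if
\[
a_1+a_2+b+a_i(r-3)/d_i\ge n .
\]
This is automatic if $a_1+a_2\ge n$. The other cases are as follows, where $0\le b<n$.
\[
\begin{array}{c|c|c|c|c|l}
\bar G&(d_1,d_2,d_3)&n&(a_1,a_2)&b\bmod n&\text{condition}\\ \hline
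A_5&(2,6,10)&5&(2,1)&-r&r\ge15-6b\\
&&&(1,3)&2r&r\ge5-2b\\ \hline
A_6&(6,12,30)&5&(1,2)&-r&r\ge15-6b\\
&&&(3,1)&2r&r\ge15-12b\\ \hline
\mathrm{PSL}(2,7)&(4,6,14)&7&(3,1)&r&r\ge21-6b\\
&&&(2,3)&3r&r\ge7-2b\\
&&&(1,5)&5r&r\ge7-4b
\end{array}
\]
Since $r\ge3$ is odd, and is divisible by $3$ for $A_6$, the conditions hold except when $G=A_5\times\mu_5$ or $G=\mathrm{PSL}(2,7)\times\mu_7$.

For these two groups $r=n$ and $b=0$. Put $e=(n-1)/2$. On the divisors in the table the forms $f_1dV$ and $f_2^edV$ have $\varphi=(2a_1+a_2)/n$ and $\varphi=(a_1+(e+1)a_2)/n$, and their degrees are $r$ and $3r$. So both are regular, and both have $\varphi=1$ on the divisor $\frac1n(e,1,0)$. Let $Z_1$ be the normalised graph of $u=f_1/f_2^e\colon X\dashrightarrow\PP^1$. It extracts this divisor only, and on each of its two affine charts one of the two forms generates $K_{Z_1}$. Hence $Z_1$ is canonical with nef canonical divisor.

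The first chart is the normalisation of the hypersurface $\delta^2=\Delta$ in the coordinates $u$, $f_2^n$, $f_3$, $\delta$. These all have non-zero degree, so the origin is the only fixed point. It is a smooth point, because $f_2^n$ occurs in $\Delta$. The second chart is a cone, as $u^{-1}$ has positive degree. Blowing up its vertex according to the grading extracts $E_0$, and is crepant because $f_1dV$ has degree $r$. Near $E_0$ the blow-up is locally a cyclic quotient of $S\times\C$, where $S$ is a surface transverse to the orbits of the cone. Such an $S$ has canonical, hence quotient, singularities. So the blow-up has only quotient singularities, and Lemma~\ref{term} applies.

\subsection*{The Hessian group of order $216$}
Here $G$ is generated by $[G,G]$, $\mu_r$ and $g=e^{2\pi ib/3r}\diag(1,1,\omega)$ for some $b\in\{0,1,2\}$, and $b\ne0$ as $G$ is small. The remaining elements of $\bar G$ are the conjugates of $g^{\pm1}$ and their products with commuting involutions. The exponents of $g$ are $(0,\frac13,\frac b3)$ and $(\frac23,\frac23,\frac b3)$. Those of an involution are $(0,\frac12,\frac12)$ and $(\frac12,\frac12,0)$. So if $b=2$ all the remaining elements have integral age, $W$ is canonical, and we are done.

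Suppose that $b=1$. The invariants of $[G,G]$ are generated by $f_6,f_9,f_{12}$, indexed by degree, and the product $\delta$ of the twelve lines fixed by the conjugates of $g$. After scaling, Maschke's relation \cite{Mas} is
\[
\delta^3=\Delta:=(f_9^2-f_6^3+3f_6f_{12})^2-4f_{12}^3 .
\]
Thus $X$ is the quotient of this hypersurface by $\frac1r(2,3,4,m)$, where $m=4+r/3$ is odd. The blow-up with these weights is
\[
Z_1=\{\Delta=t^3s,\ \ (f_6,f_9,f_{12},t)\ne0\}/\C^*,
\]
where $(f_6,f_9,f_{12},t,s)$ have weights $(2,3,4,m,-r)$. Its exceptional divisor $E_1=\{s=0\}$ has log discrepancy $\frac1r+\frac13<1$, so $K_{Z_1}$ is ample. The fixed locus of the scalars consists of the curve $t=s=0$ and the point $Q$ where only $t\neq0$.

The curve is $\{\Delta=0\}\subset\PP(2,3,4)$, and $Z_1$ is smooth along it except at three points.
\begin{itemize}
\item At $f_9=0$, $f_6^2=4f_{12}$ there is a point $\frac12(1,1,1)$.
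\item At $f_{12}=0$, $f_9^2=f_6^3$ the local equation is $x^2+y^3=t^3s$. Blowing up the singular line $x=y=t=0$ is crepant, and leaves only the line of $A_1$ singularities $x^2=t(s-y^3)$.
\item At $f_9=0$, $f_{12}=f_6^2$ we have $xy=t^3s$, modulo $(x,y,t,s)\mapsto(y,x,-t,-s)$. Blowing up the singular line is crepant and leaves only the node $xy=ts$. The involution fixes no divisor, and the quotient of the node has type $\Sg_{2,2}$.
\end{itemize}
These two blow-ups together are the blow-up of the singular locus of $\{\Delta=t^3s\}$, so they define a model $Z_2$ which is crepant over $Z_1$.

The point $Q$ has type $\frac1m(2,3,4)$. For $r=3$ and $r=9$ this is terminal, and Lemma~\ref{term} applies to $Z_2$. For $r\ge15$, blow up $Q$ with weights $\frac1m(2,3,4)$ to obtain $Z$. This extracts $E_0$. The new charts are $\frac12(1,0,1)$, $\frac13(2,1,-m)$ and $\frac14(2,3,-m)$, which are canonical because $m$ is odd. For $f\in\{f_6,f_9,f_{12}\}$, a form $\delta^\gamma f^cdV$ of degree $D$ has
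\[
\varphi(E_0)=D/r,\qquad \varphi(E_1)=(D/r+\gamma+1)/3 .
\]
Taking $(\gamma,D)=(1,r)$, which is possible with $c\geq0$ as $r\ge15$, gives an effective divisor supported on $\{t=0\}\cup\{f=0\}$. Taking $(\gamma,D)=(0,2r)$ gives one supported on $E_0\cup\{f=0\}$. These six divisors have no common point, so $K_Z$ is nef and Lemma~\ref{term} applies. This proves Theorem~\ref{primitive}. \qed

\section{Existence and Euler Numbers}\label{sec:ex}

\begin{theorem}\label{exist}
Each singularity $\Sg_{j,k}$ listed in Theorem~\ref{main} occurs on a minimal model of $\C^3/G$ for some $G\le\GL(2,\C)\times\GL(1,\C)$.
\end{theorem}
\begin{proof}
By Example~\ref{eighteen} we may assume that $(j,k)\ne(2,2)$, so that $k-k/j>1$. Let $U=\{x_1x_2=x_3^j+x_4^k\}/\mu_j$, and keep the notation $L$, $\eta$, $\varphi$ of \S\ref{sec:red}. Every invariant prime divisor of $U$ is cut out by one equation on the cover, so $U$ is $\Q$-factorial. Let $\theta$ be the fractional part of $k\alpha/j$, and define primitive vectors of $L$ by
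\[
v=(-\theta,\ 1+\theta,\ -k/j,\ -1),\qquad v_0=(k+1)e_1-v .
\]
Let $C$ be the cone spanned by $e_3,e_4,v,v_0$. Let $X$ be the closure of $U\cap\{x_1x_2x_3x_4\ne0\}$ in the affine toric variety of $C$. In the Cox coordinates of $C$,
\[
X=\big(\{t^{k+1}=x_3^j+x_4^k\}\times\C\big)/H,
\]
where $H$ is diagonal of order $j(k+1)(1+\theta)$. Since $(j,k,k+1)$ is Platonic, the surface is a Kleinian singularity $\C^2/\Gamma$. The action of $H$ is graded and so lifts to linear maps. Thus $X=\C^3/G$ with $G\le\GL(2,\C)\times\GL(1,\C)$ of order $|\Gamma||H|$.

We claim that $\varphi\ge1$ on every non-zero valuation centred on $X$, with equality exactly for the invariant divisors of $U$. The valuations centred on $X$ are those with
\[
\xi=c_3e_3+c_4e_4+cv+c_0v_0,\qquad c_3,c_4,c,c_0\ge0 .
\]
Then $\xi_1+\xi_2=c+kc_0$, and $\xi_4=c_4+c_0-c$ is an integer. Consider first the three special leaves, and let $M$ be the minimum in \eqref{phi}.
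\begin{itemize}
\item If $M>0$, then $\xi_3>0$ and $\xi_4\ge1$, so $\varphi\ge\xi_3+\xi_4>1$.
\item If $M<0$, then $M=j\xi_3=k\xi_4$ and $\xi_1+\xi_2\ge c\ge-\xi_4$. So $\varphi\ge-\xi_4(k-k/j)>1$.
\item If $M=0=\xi_1+\xi_2$, then $\xi$ is a multiple of $e_3$ or $e_4$.
\item If $M=0<\xi_1+\xi_2$, then $\xi_3=\xi_4=0$, the coordinates $\xi_1,\xi_2$ are integers, and $\varphi=\xi_1+\xi_2$. When this equals $1$, the condition $\xi\in C$ reads $-\theta\le\xi_1\le1$. So $\xi$ is $e_1$ or $e_2$.
\end{itemize}
On the other leaves $\varphi=\ell+\xi_3+\xi_4$ with $\xi\in C$ horizontal, and the claim follows.

Hence $\eta$ is regular. The open set $\{\eta\ne0\}$ of the canonical model is affine. Its functions are those which are regular on an equivariant resolution away from the zeros of $\eta$. By the claim, these are the functions regular along every divisor of $U$. So this open set is $U$. Since $U$ is terminal and $\Q$-factorial, it is also an open subset of $Y$.
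\end{proof}

Recall that for a log resolution with exceptional divisors $E_i$ of log discrepancy $a_i$, and open strata $E_I^\circ$, the stringy Euler number is
\[
\est=\sum_Ie(E_I^\circ)\prod_{i\in I}a_i^{-1}.
\]
It is invariant under crepant birational maps, and a quotient singularity $\C^3/\Gamma$ with $\Gamma$ small contributes the number of conjugacy classes of $\Gamma$ \cite{Bat}.

\begin{lemma}\label{local}
A point of type $\Sg_{j,k}$ contributes $j(jk+1)/(j+k)$ to $\est$. For the five types, in the order of Theorem~\ref{main}, this is
\[
\frac52,\qquad\frac{21}5,\qquad6,\qquad\frac{55}7,\qquad\frac{14}5 .
\]
\end{lemma}
\begin{proof}
The valuations centred on $U$ form a cone in each of the three special leaves, and these cones meet in a horizontal cone. A unimodular subdivision gives a log resolution. Its strata with non-zero Euler number are a point for each three-dimensional cone, and a copy of $\PP^1$ minus three points for each two-dimensional horizontal cone. The product $\prod a_i^{-1}$ is the integral of $e^{-\varphi}$ over the cone. So the contribution is the sum of the integrals over the three leaves, minus the horizontal integral $I$.

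Put $h=(j+k)/j$. In the coordinates $(\ell,\xi_1,\xi_4)$ on the leaf of $e_1,e_2$ the lattice has covolume one, the cone is given by $\ell,\xi_4\ge0$ and $0\le\xi_1\le\ell+k\xi_4$, and $\varphi=\ell+h\xi_4$. Hence $I=k/h^2$, and this leaf gives $1/h+I$. The other two cones are spanned by the horizontal cone and a ray with $\varphi=1$ and multiplicity $j$ or $k$, so they give $jI$ and $kI$. The total is $1/h+(j+k)k/h^2=(jk+1)/h$.
\end{proof}

\begin{corollary}\label{euler}
We always have $70\,\est(Y)\in\Z$. In Example~\ref{eighteen} we have $\est(Y)=11/2$. For the group of order $96$ given by $(j,k,\alpha)=(3,2,-1)$ in Theorem~\ref{exist}, we have $\est(Y)\in\frac15+\frac12\Z$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{main} and Lemma~\ref{local}. In Example~\ref{eighteen} the scalars have three fixed points on $Z$: a smooth point, a point $\frac12(1,1,0)$ and a point $\Sg_{2,2}$. Only fixed points contribute, so $\est(Y)=\est(Z)=1+2+\frac52$.

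In the last case $\theta=\frac13$, $|H|=12$ and $|\Gamma|=8$. The ramification indices are $(3,2,3)$, so by the proof of Theorem~\ref{reducible} only the types $\Sg_{2,2}$ and $\Sg_{3,2}$ can occur. It suffices to show that the point of type $\Sg_{3,2}$ is unique.

Use the coordinates $i=\xi_1+\frac23\xi_4$ and $w=\xi_4$. Then $\sigma\cap N$ is the set of integer points with $0\le i\le4w$. In the two leaves with $p_y=3$, the valuations of multiplicity one centred on $X$ are given by
\[
i\in\{0,\dots,4w+1\}\ \text{ in the leaf of }v,\qquad i-\tfrac23\in\{0,\dots,4w-1\}\ \text{ in the leaf of }e_3 .
\]
Let $P'$ have type $\Sg_{3,2}$, with associated function $\varphi'$. Its two divisors of multiplicity one lie in one of these leaves. They have $\varphi'=1$, so neither is the sum of another valuation in the list and a non-zero element of $\sigma\cap N$. Hence they have $w=0$ in the first leaf, or $w=1$ in the second. In the second case, for such a divisor $e$ the vector $3e-e_3$ has $w=3$. It is then a sum of three non-zero elements of $\sigma\cap N$, so $\varphi'(3e-e_3)\ge3$, contradicting Lemma~\ref{ineq}. So the two divisors are $e_1$ and $e_2$. By Lemma~\ref{ineq} the other invariant divisors through $P'$ are those of $X$. Thus the cone with vertex $P'$ has the same divisors as $U$, and so equals $U$.
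\end{proof}

\end{document}
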